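\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{subsection}
\makeatletter\let\c@equation\c@thm\makeatother

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sF}{\mathsf{F}}
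\newcommand{\sW}{\mathsf{W}}
\newcommand{\Ga}{\widehat{\Gamma}}

\title[Classical and irregular Hodge filtrations]{A canonical comparison of classical and irregular Hodge filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a regular function on a smooth quasi-projective complex variety $U$. Qin and Zhang proved that the irregular Hodge numbers of $(U,f)$ are the Hodge numbers of the limit of $\rH^*(U,f^{-1}(t))$ at infinity. We lift this equality to a canonical isomorphism of filtered vector spaces. It is functorial, it is compatible with products, and it exists for every exponential mixed Hodge structure. It follows that such a structure is determined by its limit at infinity together with one endomorphism. Over any smooth base, we identify the graded module of the irregular Hodge filtration with that of a classical mixed Hodge module, singular points included. Examples show that the isomorphism cannot respect Betti structures, and that over a base the passage to graded modules is necessary.
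\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a regular function on a smooth quasi-projective complex variety $U$. In each degree $i$, the pair $(U,f)$ gives rise to two filtered vector spaces. The first is the \emph{twisted de Rham cohomology}
\[
\rH^i_{\dR}(U,f)=\mathbb{H}^i\bigl(U,(\Omega^\bullet_U,\dd+\dd f)\bigr)
\]
with its \emph{irregular Hodge filtration} $F^\gamma_{\irr}$, $\gamma\in\QQ$. This filtration goes back to Deligne \cite{Del07} and was constructed in general in \cite{Yu14,ESY17}. The second is the limiting mixed Hodge structure
\[
\bigl(\rH^i_{\lim}(U,f),F^\bullet,W_\bullet\bigr)
\]
of the variation $\rH^i(U,f^{-1}(t))$ at $t=\infty$, which we take with respect to the coordinate $-1/t$. This paper compares the two.

\subsection{Main result}

Write the monodromy of $\rH^i_{\lim}(U,f)$ as $T=\exp(-2\pi\ii R)$, where $R$ has its eigenvalues in $[0,1)$. Let a subscript $\alpha$ denote a generalized eigenspace of $R$, and put
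\begin{equation}\label{eq:F}
\sF^\gamma\rH^i_{\lim}(U,f)=\bigoplus_{\alpha\in[0,1)}F^{\lceil\gamma-\alpha\rceil}\rH^i_{\lim}(U,f)_\alpha\qquad(\gamma\in\QQ).
\end{equation}
The main theorem of Qin and Zhang \cite[Thm.~1.1.1]{QZ26} says that
\begin{equation}\label{eq:QZ}
\dim\gr^\gamma_{F_{\irr}}\rH^i_{\dR}(U,f)=\dim\gr^\gamma_{\sF}\rH^i_{\lim}(U,f).
\end{equation}
One would like to explain \eqref{eq:QZ} by a natural filtered isomorphism. The topological isomorphism between the two spaces is not filtered (Example~\ref{ex:airy}). We construct another isomorphism which is.

Both sides have exterior products, with values in the cohomology of $(U\times U',f+f')$. On the de Rham side this is the product $\wedge$ of forms. On the classical side, let $\times$ be the K\"unneth product of the pairs $(U,\{\operatorname{Re}f\ll0\})$. We correct it by Euler's Gamma function:
\begin{equation}\label{eq:star}
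\xi\star\xi'=\Ga^{-1}(\Ga\xi\times\Ga\xi'),\qquad \Ga=\Gamma(1-R).
\end{equation}

\begin{thm}\label{thm:main}
There is a canonical isomorphism
\[
c\colon \rH^i_{\lim}(U,f)\xrightarrow{\ \sim\ }\rH^i_{\dR}(U,f)
\]
with the following properties.
\begin{enumerate}
\item It maps $\sF^\gamma$ onto $F^\gamma_{\irr}$ for every $\gamma\in\QQ$.
\item It is functorial in $(U,f)$. For $f=0$ it is the de Rham isomorphism.
\item It is multiplicative: $c(\xi\star\xi')=c(\xi)\wedge c(\xi')$.
\end{enumerate}
More generally, $c$ is defined for all exponential mixed Hodge structures, and it is an isomorphism of filtered fiber functors on their Tannakian category.
\end{thm}

The last assertion covers compact supports, singular varieties and coefficients in mixed Hodge modules. It also implies that $c$ respects the exponential weight filtration, cup products and Poincar\'e duality. Transporting Deligne's splitting of the limiting Hodge filtration by $c$, we obtain the following.

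\begin{cor}\label{cor:split}
There is a canonical decomposition $\rH^i_{\dR}(U,f)=\bigoplus_{\gamma\in\QQ}\rH^{i,\gamma}$ with $F_{\irr}^\gamma=\bigoplus_{\beta\geq\gamma}\rH^{i,\beta}$. It is functorial and multiplicative. For $U$ projective and $f=0$ it is the Hodge decomposition.
\end{cor}

The construction of $c$ uses complex conjugation. For pairs defined over a subfield $k\subset\CC$, we deduce that a functorial, multiplicative, filtered isomorphism also exists over $k$ (Proposition~\ref{prop:k}). That one depends on choices.

\subsection{Recovering an exponential mixed Hodge structure}

Let $\Psi M$ denote the limit at infinity of an exponential mixed Hodge structure $M$. The construction of $c$ also produces a functorial $\CC$-linear endomorphism $A$ of $\Psi M$. This operator carries all the information lost in the limit.

\begin{thm}\label{thm:torelli}
Let $M$ and $M'$ be exponential mixed Hodge structures.
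\begin{enumerate}
\item The morphisms $M\to M'$ correspond bijectively to the morphisms of mixed Hodge structures $\Psi M\to\Psi M'$ that commute with $T$ and $A$.
\item The subobjects of $M$ correspond bijectively to the mixed Hodge substructures of $\Psi M$ that are stable under $T$ and $A$.
\end{enumerate}
\end{thm}

We do not determine which triples $(\Psi M,T,A)$ occur.

\subsection{Irregular Hodge filtrations over a base}

Let $g\colon U\to S$ be any morphism to a smooth variety. The twisted Gauss--Manin systems $\mathcal{H}^ig_+(\sO_U,\dd+\dd f)$ are holonomic $\sD_S$-modules, usually with irregular singularities, and they carry irregular Hodge filtrations \cite{SY15}. Each is the de Rham realization $\Xi M$ of an exponential mixed Hodge module $M$ on $S$; see Section~\ref{sec:prelim}. The nearby cycles $\Psi M=\bigoplus_\alpha\Psi_\alpha M$ of $M$ along $S\times\{\infty\}$ form an ordinary mixed Hodge module on $S$.

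\begin{thm}\label{thm:base}
For every exponential mixed Hodge module $M$ on a smooth variety $S$, there are canonical isomorphisms of coherent sheaves
\[
\gr^{p+\alpha}_{F_{\irr}}\Xi M\cong\gr^p_F\Psi_\alpha M\qquad(p\in\ZZ,\ \alpha\in[0,1)).
\]
They are functorial in $M$, and their sum is linear over $\gr\sD_S=\operatorname{Sym}T_S$.
\end{thm}

When $S$ is a point, taking dimensions gives \eqref{eq:QZ}. In general, theorems on the graded modules of mixed Hodge modules now pass to the irregular setting (Corollary~\ref{cor:transfer}).

Three natural strengthenings of these results are false. No filtered isomorphism need respect the real Betti structures. The product $\star$ cannot be replaced by $\times$. Finally, $\Xi M$ and $\Psi M$ need not be isomorphic as $\sO_S$-modules, even locally.

\subsection{Earlier work}

The proof of \eqref{eq:QZ} in \cite{QZ26} extends a formula of Sabbah and Yu \cite[\S5]{SY19}, who assumed that $1$ is not an eigenvalue of the monodromy at infinity. Both rely on the stationary phase formula of \cite[Prop.~4.1]{Sab06b}. That formula and the description of $F_{\irr}$ by rescaling \cite{SY15,Sab18,Moc21} are the closest precedents of Theorem~\ref{thm:base}. Our proof is direct and uses no twistor modules. For smooth families with fixed pole orders, Wang \cite{Wan26} showed that the $F^\gamma_{\irr}$ are subbundles.

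The idea of using a filtration opposite to the Hodge filtration to select a basis of a Brieskorn lattice is due to M.~Saito \cite{Sai89}. It was applied to tame functions on affine varieties by Sabbah \cite{Sab06a} and by Douai and Sabbah \cite{DS03}, and Section~\ref{sec:canonical} adapts it to all exponential mixed Hodge structures. For tame functions, N\'emethi and Sabbah \cite{NS99} proved that the Brieskorn lattice and the spectrum at infinity are multiplicative. The behavior of weights in Lemma~\ref{lem:weights} is familiar from \cite{Sab97,Sab06a}. A Gamma correction like \eqref{eq:star} occurs in the Thom--Sebastiani formula for isolated singularities \cite{BH19}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and lists the results we quote. Section~\ref{sec:phase} proves Theorem~\ref{thm:base}. We construct $c$ in Section~\ref{sec:canonical} and prove that it is multiplicative in Section~\ref{sec:products}. Section~\ref{sec:applications} contains the proof of Theorem~\ref{thm:torelli} and the descent to subfields. The counterexamples are in Section~\ref{sec:examples}.

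\section{Preliminaries}\label{sec:prelim}

Throughout, $S$ is a smooth complex variety, and mixed Hodge modules have rational coefficients. We use left $\sD$-modules and decreasing Hodge filtrations, indexed in the usual way on variations of mixed Hodge structure. A Hodge module and its $\sD$-module are denoted by the same letter.

\subsection{Mixed Hodge modules at infinity}

Let $\pi\colon S\times\Aff^1_t\to S$ be the projection and $j\colon S\times\Aff^1\to S\times\PP^1$ the inclusion. Put
\[
x=-1/t,\qquad\Theta=x\partial_x=-t\partial_t .
\]
For a mixed Hodge module $M$ on $S\times\Aff^1$, let $\cV^\alpha\subset j_*M$ be the Kashiwara--Malgrange filtration along $x=0$. It is indexed so that $\Theta-\alpha$ is nilpotent on $\cV^\alpha/\cV^{>\alpha}$, and $\cV^\alpha=M$ on $S\times\Aff^1$. Set $F^p\cV^\alpha=\cV^\alpha\cap j_*F^pM$. Then $\partial_t F^p\cV^\alpha\subset F^{p-1}\cV^{\alpha+1}$, and $xF^p\cV^\alpha=F^p\cV^{\alpha+1}$ near $x=0$. We use two facts from Saito's theory \cite[\S\S3.2, 5.1]{Sai88}, \cite[\S2]{Sai90}.

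\begin{itemize}
\item[(S1)] The sheaves $F^p\cV^\alpha$ are coherent, vanish for $p\gg0$, and are exact in $M$. The filtered $\sD_S$-module
\[
\Psi M=\bigoplus_{\alpha\in[0,1)}\Psi_\alpha M,\qquad\Psi_\alpha M=\cV^\alpha/\cV^{>\alpha},
\]
underlies the mixed Hodge module of nearby cycles along $x=0$.
\item[(S2)] The complex $\partial_t\colon F^{p+1}\cV^0\to F^p\cV^1$ is quasi-isomorphic to the step $F^{p+1}$ of the relative de Rham complex of $j_*M$. By strictness of projective direct images, its higher direct images on $S$ inject into the cohomology modules of $\pi_*M$.
\end{itemize}

We write $R$ for the action of $\Theta$ on $\Psi M$, and $N$ for its nilpotent part.

Suppose that $S$ is a point. We identify $\Psi M$ with the space of horizontal sections of $M$ on a half-plane $\operatorname{Re}t\ll0$ in the standard way: a section $m$ of $\cV^\alpha$ with class $\xi\in\Psi_\alpha M$, viewed as a function with values in that space, satisfies
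\begin{equation}\label{eq:asymptotic}
m(t)=x^R\xi+O(x^{\alpha+\varepsilon})\qquad(t\to-\infty)
\end{equation}
for some $\varepsilon>0$. This gives the limiting mixed Hodge structure $(\Psi M,F,W)$ its rational structure. The operator $2\pi\ii N$ is a rational morphism of type $(-1,-1)$. Complex conjugation preserves $\Psi_0M$, and it exchanges $\Psi_\alpha M$ and $\Psi_{1-\alpha}M$ for $\alpha\neq0$. We define $\sF$ on $\Psi M$ as in \eqref{eq:F}.

\subsection{Exponential mixed Hodge structures}

An \emph{exponential mixed Hodge module} on $S$ is a mixed Hodge module $M$ on $S\times\Aff^1$ with $\pi_*M=0$. For affine $S$, this means that $\partial_t$ is bijective on global sections. When $S$ is a point, $M$ is called an \emph{exponential mixed Hodge structure}, and we identify it with its module of global sections. We quote the following facts; see \cite[\S4]{KS11}, \cite[Appendix]{FSY22} and \cite{FJ}.

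\begin{itemize}
\item[(E1)] There is an exact projector $\Pi$ onto exponential mixed Hodge modules. For every mixed Hodge module $P$ on $S\times\Aff^1$ there is an exact sequence
\[
0\to\pi^*\mathcal{H}^{-1}(\pi_*P)[1]\to P\to\Pi P\to\pi^*\mathcal{H}^{0}(\pi_*P)[1]\to0 .
\]
\item[(E2)] Exponential mixed Hodge structures form a Tannakian category under the convolution $M*M'=\mathrm{sum}_*(M\boxtimes M')$. The weight filtration $W^{\exp}_wM=\Pi W_wM$ of a convolution is the tensor product of the weight filtrations.
\end{itemize}

The $\sD$-module of $M*M'$ is $M\otimes_{\CC[\partial_t]}M'$, with $t$ acting as $t\otimes1+1\otimes t$. We put
\[
v=-\partial_t,\qquad m\cdot m'=\partial_t(m\otimes m').
\]
Then $\Theta v=v(\Theta+1)$ and $t=\Theta v^{-1}$. The product $m\cdot m'$ identifies $M*M'$ with $M\otimes_{\CC[v^{\pm1}]}M'$, and $\Theta$ is a derivation for it. The unit object is $\CC[v^{\pm1}]e$ with $\Theta e=0$.

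For $m\in M$ and $r\in\CC$, there is a unique analytic section $n_r$ of $M$ on $\CC$ with $\partial_tn_r=\exp(rt)m$, and it is holomorphic in $r$. Indeed, the analytic de Rham complex of $M$ has no cohomology on $\CC$, and this remains true with a holomorphic parameter. For $r>0$, the formula
\begin{equation}\label{eq:betti}
b_r(m)=r\Bigl(\int_{-\infty}^t\exp(r\tau)\,m(\tau)\,\dd\tau-n_r(t)\Bigr)
\end{equation}
defines a horizontal section on $\operatorname{Re}t\ll0$, that is, an element of $\Psi M$. This is the comparison between de Rham and rapid decay cohomology.

\begin{itemize}
\item[(E3)] The map $b_r\colon M/(v-r)M\to\Psi M$ is an isomorphism, and $b_r(m\cdot m')=b_r(m)\times b_r(m')$. Here $\times\colon\Psi M\otimes\Psi M'\to\Psi(M*M')$ is the topological K\"unneth isomorphism, which is defined over $\QQ$.
\end{itemize}

\subsection{The irregular Hodge filtration}

The \emph{de Rham realization} $\Xi M$ of a mixed Hodge module $M$ on $S\times\Aff^1$ is the $\sD_S$-module whose sections on an affine open set are $M/(\partial_t+1)M$. Its irregular Hodge filtration is defined as follows \cite[\S6]{Sab10}, \cite[\S3]{ESY17}, \cite{SY15}.

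Let $\nabla=\dd+\dd t$ be the twisted relative connection on $j_*M$, so that $\nabla_{\partial_x}=\partial_x+x^{-2}$. For $p\in\ZZ$ and $\alpha\in(0,1]$, let $\cF^{p+\alpha}\subset j_*M$ be equal to $F^{p+1}M$ on $S\times\Aff^1$, and to
\begin{equation}\label{eq:deligne}
\sum_{k\geq0}\nabla_{\partial_x}^k\bigl(x^{-1}F^{p+1+k}\cV^{\alpha-1}\bigr)
\end{equation}
near $x=0$. Then $F^\gamma_{\irr}\Xi M$ is the image in $\Xi M$ of the first direct image on $S$ of the complex
\begin{equation}\label{eq:complex}
\nabla\colon\cF^\gamma\longrightarrow\cF^{\gamma-1}\otimes\Omega^1_{\PP^1},
\end{equation}
placed in degrees $0$ and $1$.

To a pair $(U,f)$ one attaches the exponential mixed Hodge structure $M=\rH^i(U,f)=\Pi\,\mathcal{H}^{i}(f_*\QQ_U)$. On a dense open subset of $\Aff^1$ it is the variation $\rH^i(U,f^{-1}(t))$, so $\Psi M=\rH^i_{\lim}(U,f)$. Moreover $\Xi M=\rH^i_{\dR}(U,f)$, compatibly with $F_{\irr}$; see \cite{ESY17} and \cite[\S\S2.4, 4.1]{QZ26}. Concretely, $\omega\mapsto\partial_t^{-1}[\omega]$ gives an isomorphism
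\begin{equation}\label{eq:GM}
\mathbb{H}^i\bigl(U,(\Omega_U^\bullet[v^{\pm1}],\dd+v\,\dd f)\bigr)\cong M .
\end{equation}
Under it, $\Theta$ becomes $v\partial_v+vf$, and $m\cdot m'$ becomes the exterior product of forms. We fix the signs in these identifications so that $b_1$ is the usual period isomorphism.

\section{Stationary phase formula over a base}\label{sec:phase}

In this section we prove Theorem~\ref{thm:base}. We show that both sides are the same quotient of a module of global sections on $S\times\PP^1$. The construction commutes with restriction to open subsets of $S$, so we assume that $S$ is affine. We write $M$ also for its module of global sections, and put
\[
V^\alpha M=\Gamma(S\times\PP^1,\cV^\alpha)\subset M,\qquad B^p_\alpha=F^pM\cap V^\alpha M=\Gamma(S\times\PP^1,F^p\cV^\alpha).
\]

\subsection{Proof of the formula}

Let $M$ be an exponential mixed Hodge module.

\begin{lem}\label{lem:vanishing}
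For every $p\in\ZZ$ the following hold.
\begin{enumerate}
\item The map $\partial_t\colon B^{p+1}_0\to B^p_1$ is bijective. In particular, if $m\in V^0M$ and $\partial_tm\in F^pM$, then $m\in F^{p+1}M$.
\item $\rH^1(S\times\PP^1,F^p\cV^\alpha)=0$ for $\alpha\leq1$.
\item $B^p_\alpha/B^p_{>\alpha}=F^p\Psi_\alpha M$ for $\alpha\in[0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\pi_*M=0$, (S2) shows that
\[
\partial_t\colon\rH^a(F^{p+1}\cV^0)\longrightarrow\rH^a(F^p\cV^1)
\]
is bijective for all $a$. The case $a=0$ gives (1); for its second assertion we use that $\partial_t$ is injective on $M$.

For $\alpha\leq1$, the quotient $F^p\cV^\alpha/F^p\cV^1$ is supported on the affine variety $S\times\{\infty\}$. So $\rH^1(F^p\cV^\alpha)$ is a quotient of $\rH^1(F^p\cV^1)\cong\rH^1(F^{p+1}\cV^0)$. These groups vanish for $p\gg0$, and (2) follows by descending induction on $p$. Finally, (3) follows from (2) applied to $F^p\cV^{>\alpha}$.
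\end{proof}

\begin{lem}\label{lem:sections}
For $p\in\ZZ$ and $\alpha\in[0,1]$, the projection $M\to\Xi M$ induces an isomorphism
\[
B^p_\alpha/(\partial_t+1)B^{p+1}_\alpha\xrightarrow{\ \sim\ }F^{p+\alpha}_{\irr}\Xi M .
\]
\end{lem}

\begin{proof}
First let $\alpha\in(0,1]$ and $\gamma=p+\alpha$. The complex \eqref{eq:complex} contains
\[
K=\bigl[F^{p+1}\cV^\alpha\xrightarrow{\ \nabla\ }F^p\cV^\alpha\,\dd t\bigr],
\]
and the two agree on $S\times\Aff^1$. Near $x=0$ we have $F^p\cV^\alpha\dd t=x^{-1}F^p\cV^{\alpha-1}\dd x$. Hence \eqref{eq:deligne} gives
\[
\cF^{\gamma-1}\dd x=F^p\cV^\alpha\dd t+\nabla\cF^\gamma .
\]
Thus the quotient of \eqref{eq:complex} by $K$ is a surjective map of quasi-coherent $\sO_S$-modules on $S\times\{\infty\}$, and its $\mathbb{H}^1$ vanishes. So $F^\gamma_{\irr}\Xi M$ is the image of $\mathbb{H}^1(K)$. By Lemma~\ref{lem:vanishing}(2), this is the image of $B^p_\alpha$. By Lemma~\ref{lem:vanishing}(1), $B^p_0$ and $B^{p-1}_1$ have the same image, which settles surjectivity for $\alpha=0$ too.

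Now suppose that $m\in B^p_\alpha$ equals $(\partial_t+1)n$ with $n\in M$. If $n\in V^aM$, then $n=m-\partial_tn$ lies in $V^{\min(\alpha,a+1)}M$. Iterating gives $n\in V^\alpha M$. If $n\in F^qM$ with $q\leq p$, then $\partial_tn=m-n\in F^qM$, so $n\in F^{q+1}M$ by Lemma~\ref{lem:vanishing}(1). Iterating gives $n\in B^{p+1}_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Let $\alpha\in[0,1)$. Since $\partial_tB^{p+1}_\alpha\subset B^p_{\alpha+1}\subset B^p_{>\alpha}$, Lemmas~\ref{lem:sections} and~\ref{lem:vanishing}(3) give
\[
\gr^{p+\alpha}_{F_{\irr}}\Xi M
=\frac{B^p_\alpha}{B^p_{>\alpha}+(\partial_t+1)B^{p+1}_\alpha}
=\frac{B^p_\alpha}{B^p_{>\alpha}+B^{p+1}_\alpha}
=\gr^p_F\Psi_\alpha M .
\]
These identifications are functorial in $M$. A vector field on $S$ maps $B^p_\alpha$ to $B^{p-1}_\alpha$ and commutes with the projections to $\Xi M$ and $\Psi_\alpha M$. This proves linearity over $\gr\sD_S$.
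\end{proof}

\begin{rmk}
For any mixed Hodge module $P$ on $S\times\Aff^1$, the first part of the proof of Lemma~\ref{lem:sections} shows that $F^\gamma_{\irr}\Xi P$ is the image of $\mathbb{H}^1(K)$. If $P$ is pulled back from $S$, the terms of $K$ are pullbacks twisted by $\sO_{\PP^1}(-1)$, so they have no cohomology. By (S1) and (E1), $\Xi P\to\Xi\Pi P$ is therefore a filtered isomorphism. So Theorem~\ref{thm:base} computes $\gr_{F_{\irr}}\Xi P$ for every $P$.
\end{rmk}

\subsection{Consequences}

\begin{cor}\label{cor:transfer}
Let $M$ be an exponential mixed Hodge module on a smooth variety $S$.
\begin{enumerate}
\item The modules $\Xi M$ and $\Psi M$ have the same characteristic cycle. In particular they are vector bundles on the same open subset of $S$, and there the $F^\gamma_{\irr}\Xi M$ are subbundles.
\item The module $\gr_{F_{\irr}}\Xi M$ on $T^*S$ is Cohen--Macaulay.
\item If $S$ is an abelian variety, then for all $\gamma$ and $a$ the set of $\mathscr{L}\in\operatorname{Pic}^0(S)$ with $\rH^a(S,\gr^\gamma_{F_{\irr}}\Xi M\otimes\mathscr{L})\neq0$ has codimension at least $a$.
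\end{enumerate}
\end{cor}

\begin{proof}
The graded module of the filtration $(F^p_{\irr})_{p\in\ZZ}$ is a finite iterated extension of the modules $\gr_F\Psi_\alpha M$. So this filtration is good, and the characteristic cycles agree. Where $\Psi M$ is a vector bundle, it is a variation of mixed Hodge structure, and the $\gr^p_F\Psi_\alpha M$ are locally free. This proves (1). The analogues of (2) and (3) for mixed Hodge modules are \cite[Lem.~5.1.13]{Sai88} and the generic vanishing theorem of \cite{PS13}. Both pass to direct summands.
\end{proof}

\section{The canonical isomorphism}\label{sec:canonical}

From now on $M$ is an exponential mixed Hodge structure, and we abbreviate $\Psi=\Psi M$. By Section~\ref{sec:phase}, a vector of $F^p\Psi_\alpha$ extends to a global section in $B^p_\alpha$, and that section has a class in $F^{p+\alpha}_{\irr}\Xi M$. In this section we single out one extension.

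\subsection{The Brieskorn lattice}

For $p\in\ZZ$ and $\alpha\in[0,1)$, put
\[
M^{p+\alpha}=v^pV^\alpha M,\qquad L=L(M)=\sum_{q\in\ZZ}v^qF^qM .
\]
The space $L$ is the \emph{Brieskorn lattice}. The symbol $\gr$ without a subscript refers to the filtration $M^\bullet$ and to the filtrations it induces on subspaces.

\begin{lem}\label{lem:lattice}
\leavevmode
\begin{enumerate}
\item $M^\bullet$ is an exhaustive decreasing filtration with a discrete set of jumps. We have $\gr^{p+\alpha}M=v^p\Psi_\alpha$, and $\Theta$ acts on this space as $p+\alpha+N$.
\item $v^{-1}L\subset L$, $\Theta L\subset vL$, and $M=\bigcup_kv^kL$.
\item $L\cap M^{p+\alpha}=v^pB^p_\alpha$. Hence $L\cap M^\gamma=0$ for $\gamma\gg0$, $\gr^{p+\alpha}L=v^pF^p\Psi_\alpha$, and $F^\gamma_{\irr}$ is the image of $L\cap M^\gamma$ in $\Xi M=M/(v-1)M$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking the union over $p$ in Lemma~\ref{lem:vanishing} gives $vV^0M=V^1M$ and $V^\alpha M/V^{>\alpha}M=\Psi_\alpha$. Every $m\in M$ satisfies $v^km\in V^0M$ for $k\gg0$. This proves (1). Assertion (2) follows from the inclusions of $F^qM$ and $\Theta F^qM$ in $F^{q-1}M$.

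For (3), note that $v^qF^qM$ increases as $q$ decreases. Suppose that $m\in V^\alpha M$ and $v^pm\in L$. Then $v^{p-q}m\in F^qM$ for some $q\leq p$. Applying Lemma~\ref{lem:vanishing}(1) $p-q$ times gives $m\in F^pM$. The reverse inclusion is clear. The remaining claims follow from Lemmas~\ref{lem:vanishing}(3) and~\ref{lem:sections}.
\end{proof}

\subsection{The canonical section}

On the mixed Hodge structure $\Psi$, consider the increasing filtration
\begin{equation}\label{eq:O}
O_p=\sum_{q\in\ZZ}\overline{F^q}\cap W_{p+q}.
\end{equation}
It is functorial and compatible with the decomposition $\Psi=\bigoplus\Psi_\alpha$. It satisfies
\[
\Psi=F^p\oplus O_{p-1},\qquad NO_p\subset O_{p-1};
\]
see \cite[1.2.11]{Del71} and \cite{Sai89}. Put $I^{p+\alpha}=F^p\cap O_p\cap\Psi_\alpha$. Then $\Psi=\bigoplus_\gamma I^\gamma$ and $\sF^\gamma=\bigoplus_{\beta\geq\gamma}I^\beta$.

\begin{prop}\label{prop:section}
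There is a unique linear map $s\colon\Psi\to L$ such that, for all $\gamma=p+\alpha$ and $\xi\in I^\gamma$,
\begin{enumerate}
\item[(i)] $s(\xi)$ lies in $M^\gamma$, and its class in $\gr^\gamma M$ is $v^p\xi$;
\item[(ii)] $(\Theta-\gamma)s(\xi)\in v\,s(\Psi)$.
\end{enumerate}
It is injective, and
\begin{equation}\label{eq:basis}
M=\bigoplus_{k\in\ZZ}v^ks(\Psi),\qquad L=\bigoplus_{k\leq0}v^ks(\Psi),\qquad M^\gamma=\bigoplus_{k+\beta\geq\gamma}v^ks(I^\beta).
\end{equation}
\end{prop}

\begin{proof}
We first show that (i) alone implies \eqref{eq:basis} and injectivity. The leading terms of the spaces $v^ks(I^\beta)$ decompose $\gr M$ as a direct sum, and those with $k\leq0$ decompose $\gr L$. So $s$ is injective, the sum of these spaces is direct, and $M^\bullet$ induces on it the filtration in \eqref{eq:basis}. The filtration of $L$ is exhaustive, discrete and eventually zero, so the spaces with $k\leq0$ span $L$. By Lemma~\ref{lem:lattice}(2), all of them together span $M$.

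\emph{Existence.} The operator $\Theta$ is locally finite on each quotient $M/M^\delta$. For $\gamma<\delta$, its generalized $\gamma$-eigenspace there is canonically $\gr^\gamma M$. So every $m\in M$ has well-defined components $m_\gamma\in\gr^\gamma M$, and $m\in M^\delta$ if and only if $m_\gamma=0$ for all $\gamma<\delta$. Define
\[
\Lambda=\{m\in M\mid m_{p+\alpha}\in v^pO_p\Psi_\alpha\text{ for all }p,\alpha\}.
\]
The space $v\Lambda\subset\Lambda$ is defined by the same conditions with $O_{p-1}$ in place of $O_p$. Both spaces are stable under $\Theta$ and contain $M^\delta$ for $\delta\gg0$. We have $\gr^{p+\alpha}(v\Lambda)=v^pO_{p-1}\Psi_\alpha$, which is a complement of $\gr^{p+\alpha}L$. It follows that
\[
M=L\oplus v\Lambda .
\]
Indeed, a nonzero element of $L$ has a nonzero leading term, so the intersection is zero. Subtracting elements of $L+v\Lambda$ moves any $m\in M$ into $M^\delta\subset v\Lambda$ in finitely many steps. Consequently
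\begin{equation}\label{eq:quotient}
L\cap\Lambda\xrightarrow{\ \sim\ }\Lambda/v\Lambda=\bigoplus_{p,\alpha}v^p\,O_p\Psi_\alpha/O_{p-1}\Psi_\alpha=\bigoplus_{p,\alpha}v^pI^{p+\alpha}.
\end{equation}
As $NO_p\subset O_{p-1}$, the operator $\Theta$ acts on the summand $v^pI^{p+\alpha}$ of $\Lambda/v\Lambda$ as the scalar $p+\alpha$.

For $0\neq\xi\in I^\gamma$, let $s(\xi)\in L\cap\Lambda$ correspond to $v^p\xi$ under \eqref{eq:quotient}. Its components of index $\beta\neq\gamma$ lie in $\gr^\beta(v\Lambda)$, whereas its leading term is a nonzero element of $\gr L$. So the leading term has index $\gamma$. It lies in $v^pF^p$ and is congruent to $v^p\xi$ modulo $v^pO_{p-1}$, so it equals $v^p\xi$. This is (i). Moreover $(\Theta-\gamma)s(\xi)$ lies in $vL\cap v\Lambda=v\,s(\Psi)$, which is (ii).

\emph{Uniqueness.} Let $s'$ satisfy (i) and (ii), and put $\Lambda'=\CC[v]s'(\Psi)$. By \eqref{eq:basis} for $s'$, this space contains $M^\delta$ for $\delta\gg0$, and $\gr\Lambda'=\gr\Lambda$. By (ii) it is stable under $\Theta$. A $\Theta$-stable subspace of $M/M^\delta$ is the sum of its generalized eigenspaces, so it is determined by its graded space. Thus $\Lambda'=\Lambda$. For $\xi\in I^\gamma$, the class of $s'(\xi)\in L\cap\Lambda$ in \eqref{eq:quotient} lies in the $\gamma$-eigenspace by (ii), and it equals $v^p\xi$ by (i). Hence $s'=s$.
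\end{proof}

We define $c\colon\Psi M\to\Xi M$ and $A\in\operatorname{End}(\Psi M)$ by
\begin{equation}\label{eq:cA}
c(\xi)=s(\xi)\bmod(v-1)M,\qquad\Theta s(\xi)=\gamma\,s(\xi)+v\,s(A\xi)\quad(\xi\in I^\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (1) and (2)]
By \eqref{eq:basis}, the map $c$ is bijective, and the image of $L\cap M^\gamma$ in $\Xi M$ is $c(\sF^\gamma)$. By Lemma~\ref{lem:lattice}(3), this image is $F^\gamma_{\irr}$. Note that $c(\xi)$ is the class of $v^{-p}s(\xi)\in B^p_\alpha$, so $c$ lifts the isomorphism of Theorem~\ref{thm:base}.

A morphism of exponential mixed Hodge structures respects $L$, $\Lambda$ and \eqref{eq:quotient}. It therefore commutes with $s$, $c$ and $A$. If $M$ is the tensor product of a classical mixed Hodge structure with the unit object, then $s(\xi)=v^p\xi\otimes e$ for $\xi\in I^p$. In that case $c$ is the identity and $A=0$.
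\end{proof}

\begin{rmk}
Over a base $S$, Lemma~\ref{lem:lattice} holds with the same proof. Where $\Psi M$ is a variation, the $I^\gamma$ are real-analytic subbundles. The proof of Proposition~\ref{prop:section} then applies unchanged after the flat extension of scalars from $\sO_S$ to real-analytic functions. So on this open set, Theorem~\ref{thm:base} lifts to a canonical filtered isomorphism of real-analytic bundles.
\end{rmk}

\section{Compatibility with products}\label{sec:products}

In this section we finish the proof of Theorem~\ref{thm:main}. The filtration \eqref{eq:O} is built from the weight filtration, the real structure and the Hodge filtration. We treat these in turn.

\subsection{Weights}

Put
\[
\sW_k\Psi M=W_k\Psi_0M\oplus\bigoplus_{\alpha\neq0}W_{k-1}\Psi_\alpha M .
\]
Hodge symmetry shows that the jumps of $\sF$ on $\gr^{\sW}_k$ are symmetric about $k/2$. Hence
\begin{equation}\label{eq:mean}
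2\sum_\gamma\gamma\dim\gr^\gamma_{\sF}\Psi M=\sum_kk\dim\gr^{\sW}_k\Psi M .
\end{equation}

\begin{lem}\label{lem:weights}
The filtration $\sW$ is the monodromy filtration of $N$ relative to $\Psi(W^{\exp}_\bullet M)$.
\end{lem}

\begin{proof}
We have $N\sW_k\subset\sW_{k-2}$, and $\Psi$ is an exact functor to mixed Hodge structures. So it suffices to take $M=\Pi P$, with $P$ a simple non-constant Hodge module of weight $w$, and to show that $\sW$ is the monodromy filtration centered at $w$.

Here $\rH^{-1}(\Aff^1,P)=0$ and $\rH^1_c(\Aff^1,P)=0$. Sequence (E1) reads
\[
0\to P\to M\to H\otimes\QQ_{\Aff^1}[1]\to0,\qquad H=\rH^0(\Aff^1,P).
\]
On $\Psi P$, the filtration $W$ is the monodromy filtration centered at $w-1$. This settles the summands $\Psi_\alpha M=\Psi_\alpha P$ with $\alpha\neq0$.

Since $M$ has no cohomology on $\Aff^1$, its cohomology with compact supports is that of the complex $N\colon\Psi_0M\to\Psi_0M(-1)$, placed in degrees $0$ and $1$. The exact sequence above then gives
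\[
\ker(N|\Psi_0M)\cong\rH^0_c(\Aff^1,P),\qquad\Psi_0M/N\Psi_0M\cong H .
\]
The first space has weights $\leq w$ and the second has weights $\geq w$. Moreover $N\Psi_0M$ is contained in $\Psi_0P$, and both have codimension $\dim H$, so they are equal.

Decompose $\gr^W\Psi_0M$ into graded Jordan strings for $N$. By strictness, the kernel, image and cokernel of $N$ commute with $\gr^W$. A string of length one contributes to both the kernel and the cokernel, so it has weight $w$. Removing the top vector of a longer string leaves a string of $\gr^W\Psi_0P$, which is centered at $w-1$. So the longer string is centered at $w$.
\end{proof}

\subsection{The Thom--Sebastiani formula at infinity}

Let $M''=M*M'$. By \eqref{eq:basis}, each $M^\gamma$ is finitely generated over $\CC[v]$. Together with Lemma~\ref{lem:lattice}(1), this characterizes $M^\bullet$ as the Kashiwara--Malgrange filtration of $(M,\Theta)$ at $v=0$. Since $\Theta$ is a derivation, the tensor product of the filtrations of $M$ and $M'$ has the same properties. It is therefore the filtration of $M''$, and
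\[
\gr M''=\gr M\otimes_{\CC[v^{\pm1}]}\gr M' .
\]
As $\Psi M=\gr M/(v-1)\gr M$, we obtain an isomorphism
\begin{equation}\label{eq:TS}
\Psi M\otimes\Psi M'\xrightarrow{\ \sim\ }\Psi M'' .
\end{equation}
It makes $\Psi$ a tensor functor, and $N$ is a derivation for it.

\begin{lem}\label{lem:gamma}
The isomorphism \eqref{eq:TS} is the product $\star$ of \eqref{eq:star}.
\end{lem}

\begin{proof}
Let $m\in V^\alpha M$ have class $\xi\in\Psi_\alpha M$, where $\alpha\in[0,1)$. We fix $t$ in \eqref{eq:betti} and let $r\to0^+$. The term $rn_r(t)$ is $O(r)$. Since $\alpha<1$,
\[
r\int_0^\infty\exp(-ry)\,y^{-R}\xi\,\dd y=r^R\,\Gamma(1-R)\xi .
\]
With \eqref{eq:asymptotic}, this gives $b_r(m)=r^R\Ga\xi+O(r^{\alpha+\varepsilon})$ for some $\varepsilon>0$. We also have $b_r(vm)=rb_r(m)$. So for any $\gamma=p+\alpha$ and any $m\in M^\gamma$ with class $v^p\xi$,
\[
b_r(m)=r^{\gamma}r^N\Ga\xi+O(r^{\gamma+\varepsilon}).
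\]
Apply this to the three terms of the identity $b_r(m\cdot m')=b_r(m)\times b_r(m')$ from (E3), and compare the coefficients of $r^{\gamma+\gamma'}(\log r)^0$. If $\xi''$ is the image of $\xi\otimes\xi'$ under \eqref{eq:TS}, we find $\Ga\xi''=\Ga\xi\times\Ga\xi'$.
\end{proof}

\begin{lem}\label{lem:FW}
Under $\star$, the filtrations $\sW$ and $\sF$ of $\Psi M''$ are the tensor product filtrations. Moreover $L(M'')=L(M)\cdot L(M')$.
\end{lem}

\begin{proof}
Relative monodromy filtrations are unique and compatible with tensor products \cite{SZ85}. So the claim for $\sW$ follows from Lemma~\ref{lem:weights} and (E2).

The Hodge filtration of $M''$ is computed by a filtered relative de Rham complex on a compactification of the fibers of $\mathrm{sum}\colon\Aff^2\to\Aff^1$. Restricting that complex to the affine variety $\Aff^2$, we see that $F^pM''$ lies in the image of $\sum_{a+b=p-1}F^aM\otimes F^bM'$. Therefore
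\[
L(M'')\subset L(M)\cdot L(M').
\]
By \eqref{eq:basis}, the graded space of the right side is $\gr L(M)\cdot\gr L(M')$. Lemma~\ref{lem:lattice}(3) now gives
\[
\sF^\gamma\Psi M''\subset\sum_\beta\sF^\beta\Psi M\star\sF^{\gamma-\beta}\Psi M' .
\]
By \eqref{eq:mean} and the claim for $\sW$, these two filtrations have the same sum of jumps, counted with multiplicity. Hence they are equal. The two lattices are then nested and have the same graded space. Their filtrations are eventually zero, so the lattices coincide.
\end{proof}

\begin{lem}\label{lem:I}
We have $I^\gamma\star I^{\gamma'}\subset I^{\gamma+\gamma'}$.
\end{lem}

\begin{proof}
Put $\mathsf{O}_\gamma=\bigoplus_{\beta\leq\gamma}I^\beta$, and let $\kappa$ be complex conjugation on $\Psi M$. Reading \eqref{eq:O} on each $\Psi_\alpha M$ gives
\[
\mathsf{O}_\gamma=\sum_{k\in\ZZ}\kappa(\sF^{k-\gamma})\cap\sW_k .
\]
The product $\times$ is defined over $\QQ$, so $\kappa'=\Ga^{-1}\kappa\Ga$ is multiplicative for $\star$. We have $\kappa'=g\kappa$ with $g=\Ga^{-1}(\kappa\Ga\kappa)$. Since $\kappa N\kappa=-N$, the operator $g$ acts on each $\Psi_\alpha M$ as an invertible polynomial in $N$. So $g$ preserves $\sW_k$ and $\mathsf{O}_\gamma$, and applying it gives
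\[
\mathsf{O}_\gamma=\sum_{k\in\ZZ}\kappa'(\sF^{k-\gamma})\cap\sW_k .
\]
The same holds for $M'$ and $M''$. Lemma~\ref{lem:FW} now shows that $\mathsf{O}_\gamma\star\mathsf{O}_{\gamma'}\subset\mathsf{O}_{\gamma+\gamma'}$. We conclude because $I^\gamma=\sF^\gamma\cap\mathsf{O}_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and Corollary~\ref{cor:split}]
Consider the linear map $\Psi M''\to M''$ that sends $\xi\star\xi'$ to $s(\xi)\cdot s(\xi')$. It takes values in $L(M'')$ by Lemma~\ref{lem:FW}. By Lemma~\ref{lem:I}, the grading $I^\bullet$ of $\Psi M''$ is the tensor product grading. So the map satisfies condition (i) of Proposition~\ref{prop:section}, by Lemma~\ref{lem:gamma}. It satisfies (ii) because $\Theta$ is a derivation. By uniqueness,
\[
s(\xi\star\xi')=s(\xi)\cdot s(\xi').
\]
Reducing modulo $v-1$ shows that $c$ is an isomorphism of tensor functors. Functoriality for the K\"unneth morphism $\rH^i(U,f)*\rH^{i'}(U',f')\to\rH^{i+i'}(U\times U',f+f')$ then gives (3). The corollary follows with $\rH^{i,\gamma}=c(I^\gamma)$.
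\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Morphisms and subobjects}

Choose a dense open subset $\iota\colon C\hookrightarrow\Aff^1$ on which $M$ and $M'$ are admissible variations. We use the theorem of the fixed part \cite{SZ85}: for an admissible variation $\mathbb{V}$ on $C$, the space $\rH^0(C,\mathbb{V})$ is a constant subvariation. In particular it is a mixed Hodge substructure of the limit at infinity.

We also note that $\iota_!\iota^*M\to M$ is surjective for any holonomic module $M$ on which $\partial_t$ is surjective. Indeed, the cokernel has finite support, and $\partial_t$ is not surjective on a nonzero module with finite support.

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
(1) The functor $\Psi$ is faithful by \eqref{eq:basis}. Let $\varphi\colon\Psi M\to\Psi M'$ be a morphism of mixed Hodge structures commuting with $T$ and $A$. It preserves each $I^\gamma$. By \eqref{eq:basis} and \eqref{eq:cA}, the formula $\widetilde\varphi(v^ks(\xi))=v^ks(\varphi\xi)$ defines a map $M\to M'$ that commutes with $v$ and $\Theta$. So $\widetilde\varphi$ is $\sD$-linear, and it induces $\varphi$ on nearby cycles.

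On $C$, the map $\widetilde\varphi$ is a horizontal section of the variation $\mathcal{H}om(M,M')$. Its limit $\varphi$ is rational and lies in $F^0\cap W_0$. By the theorem of the fixed part, $\widetilde\varphi|_C$ is a morphism of variations. It induces a morphism of Hodge modules $\iota_!\iota^*M\to M'$. This morphism factors through the quotient $M$, because it does so on $\sD$-modules.

(2) Let $H\subset\Psi M$ be a mixed Hodge substructure of dimension $h$ that is stable under $T$ and $A$. Then $M_H=\bigoplus_kv^ks(H)$ is a $\sD$-submodule of $M$, and its nearby cycles contain $H$. For $\xi\in I^\gamma$, formula \eqref{eq:cA} gives
\[
t\,v^ks(\xi)-v^ks(A\xi)=(\gamma+k-1)\,v^{k-1}s(\xi).
\]
The matrix $t-A$ is invertible over $\CC(t)$. So after tensoring with $\CC(t)$, the span of $v^ks(H)$ lies in that of $v^{k-1}s(H)$. Thus $M_H$ has generic rank at most $h$, and $H$ is exactly its space of horizontal sections. In particular $H$ defines a rational local subsystem of $\mathbb{V}=M|_C$.

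The rank one system $\bigwedge^hH$ is a constituent of a polarizable variation, so it is unitary \cite[Prop.~1.13]{Del87}. Being rational, it has trivial square. Hence the line $(\bigwedge^hH)^{\otimes2}$ lies in $\rH^0(C,(\bigwedge^h\mathbb{V})^{\otimes2})$. It is a Hodge substructure in the limit, so it is a subvariation. The Tannaka group of the variation $\mathbb{V}$ therefore stabilizes this line, and so it stabilizes $H$. Thus $H$ is a subvariation. The image of its extension by zero in $M$ is a Hodge submodule with underlying $\sD$-module $M_H$. It is exponential, since $v$ is bijective on $M_H$.

Conversely, if $M_1\subset M$ is a subobject, then $H=\Psi M_1$ is stable under $T$ and $A$, and $M_1=M_H$ by functoriality of $s$.
\end{proof}

\subsection{Fields of definition}

Let $k\subset\CC$ be a subfield, and let $(U,f)$ be defined over $k$. Then \eqref{eq:GM} gives a $k$-form of the $\sD$-module $M=\rH^i(U,f)$, and hence de Rham $k$-structures on $\Psi M$ and $\Xi M$. The lattice $L$ is defined over $k$, because it is computed by logarithmic forms on a good compactification \cite{SY15}, and this can be chosen over $k$.

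\begin{prop}\label{prop:k}
There is a system of filtered isomorphisms $\rH^i_{\lim}(U,f)\to\rH^i_{\dR}(U,f)$, for all pairs $(U,f)$ over $k$ and all $i$, which are defined over $k$, functorial for $k$-morphisms, and multiplicative.
\end{prop}

\begin{proof}
Consider exponential mixed Hodge structures $M$ equipped with a $k$-form of the $\sD$-module for which $L(M)$ is defined over $k$. By \eqref{eq:basis} and Lemma~\ref{lem:FW}, $L$ is an exact tensor functor to free $\CC[v^{-1}]$-modules. So these objects form a Tannakian category. On it, $\Psi$ and $\Xi$ define filtered fiber functors over $k$, and the graded isomorphism of Theorem~\ref{thm:base} is defined over $k$, by Lemma~\ref{lem:lattice}(3).

Let $Y$ be the affine $k$-scheme of filtered tensor isomorphisms $\Psi\to\Xi$ that lift this graded isomorphism. By Theorem~\ref{thm:main}, $Y(\CC)$ is not empty. So $Y$ is a torsor under the group of filtered tensor automorphisms of $\Psi$ that act trivially on $\gr_{\sF}$. This group is pro-unipotent.

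By Zorn's lemma and quasi-compactness, there is a minimal closed subscheme $Y'\subset Y$ that is a torsor under a closed subgroup $G$. If $G\neq1$, it has a quotient $\mathbb{G}_a$. The induced $\mathbb{G}_a$-torsor has a $k$-point, whose preimage in $Y'$ contradicts minimality. Hence $Y'$ is a $k$-point of $Y$.
\end{proof}

\section{Examples}\label{sec:examples}

We close with the three counterexamples announced in the introduction. The first also shows the canonical splitting in a concrete case.

\subsection{Betti structures and products}

\begin{exe}\label{ex:airy}
Let $U=\Aff^1_y$ and $f=y^3/3-ay$. Then $\rH^1_{\lim}(U,f)=I^{2/3}\oplus I^{1/3}$ is a sum of two lines. Under \eqref{eq:GM}, the forms $\omega_0=v\,\dd y$ and $\omega_1=vy\,\dd y$ correspond to the sections $-1/f'(y)\in B^0_{2/3}$ and $-y/f'(y)\in B^0_{1/3}$, which have nonzero leading terms. Reduction modulo the image of $\dd+v\,\dd f$ gives
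\[
\Theta\omega_0=\tfrac23\omega_0-\tfrac23a\,v\omega_1,\qquad
\Theta\omega_1=\tfrac13\omega_1-\tfrac23a^2\,v\omega_0 .
\]
By Proposition~\ref{prop:section}, these forms span $s(I^{2/3})$ and $s(I^{1/3})$. So the canonical splitting is $\rH^{1,2/3}=\CC\,\dd y$, $\rH^{1,1/3}=\CC\,y\,\dd y$. The eigenvalues of $A$ are the critical values $\pm\frac23a^{3/2}$.

The integral of $\exp(f)\dd y$ over the rapid decay cycle from $\infty\cdot\exp(-\pi\ii/3)$ to $\infty\cdot\exp(\pi\ii/3)$ is $2\pi\ii\operatorname{Ai}(a)$. Let $a$ be a zero of the Airy function. Then $F^{2/3}_{\irr}=\CC\,\dd y$ is the annihilator of a nonzero rational cycle, so it is a rational line for the Betti structure. On the other hand, $\sF^{2/3}$ is an eigenline of the real operator $T$ for a non-real eigenvalue. Hence no filtered isomorphism between the two spaces respects their real structures.
\end{exe}

\begin{exe}
Let $M=\rH^1(\mathbb{G}_m,y+y^{-1})$. The function is proper, so $M$ is pure of weight $1$. Its limit $\Psi M=\Psi_0M$ is an extension of $\QQ(-1)$ by $\QQ(0)$. By Lemma~\ref{lem:weights} it has a basis $\xi\in I^1$, $N\xi\in I^0$. Put $N_1=N\otimes1$ and $N_2=1\otimes N$. Since $N^2=0$,
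\[
\frac{\Gamma(1-N_1-N_2)}{\Gamma(1-N_1)\,\Gamma(1-N_2)}=1+\frac{\pi^2}{6}N_1N_2 .
\]
Therefore $\xi\times\xi=\xi\star\xi+\frac{\pi^2}{6}N\xi\star N\xi$. This does not lie in $\sF^2\Psi(M*M)=\CC\,\xi\star\xi$. The product $\wedge$ does respect $F_{\irr}$, so no filtered isomorphisms can carry $\times$ to $\wedge$.
\end{exe}

\subsection{A singular point of the base}

\begin{exe}
Let $S=\Aff^1_y$. Let $P$ be the constant Hodge module of the closed curve $\{ty=1\}\subset S\times\Aff^1$, and put $M=\Pi P$. Then $\Xi M=\CC[y^{\pm1}]\exp(1/y)$ is a torsion-free $\sO_S$-module. The complex $\pi_*P$ is concentrated in degree $0$, so $P\subset M$ by (E1). Near infinity the closure of the curve is $\{x=-y\}$, so $\Psi P$ is the delta module at $y=0$. Thus $\Psi M\supset\Psi P$ has torsion. The $\sO_S$-modules $\Xi M$ and $\Psi M$ are not isomorphic on any neighborhood of $0$, although their graded modules are isomorphic by Theorem~\ref{thm:base}.
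\end{exe}

\end{document}
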